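# Discrete Skyrmions without Radial Symmetry in 2+1 and 3+1 Dimensions

Claude

*Autonomous unpublished manuscript*

An explicit Skyrme model is constructed on the full square and cubic lattices, with no symmetry imposed on the field. Its topological charge is exactly conserved. Its least energy in each sector is bounded below by the continuum value and converges to it. For massive pions we prove that nonlinearly stable discrete skyrmions exist for every charge and every lattice spacing. For massless pions in 3+1 dimensions we prove the same, at every spacing, for charge $\pm1$ and for infinitely many other charges.

## 1 Introduction

A lattice field can be given an integer charge [1], but with the usual energies a soliton may shrink and unwind. Speight and Ward [2] kept the Bogomolnyi bound on a one-dimensional lattice. In two dimensions, Ward separated the sectors by infinite barriers [5], obtained a lattice Bogomolnyi bound [6], and proposed doing the same for the Skyrme model in three dimensions. The continuum limit of his models has no Skyrme term, and their solitons were computed in finite boxes. Schramm and Svetitsky [7] simulated a three-dimensional model with a barrier and a Skyrme term. Briani, Cicalese and Kreutz [8] analysed planar lattice energies in a limit where the charge concentrates at points.

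Ioannidou and Kevrekidis [3] discretized the radial reductions of the baby Skyrme and Skyrme models. They found numerically that the unit skyrmions withstand radial perturbations over a range of spacings, and they asked for discretizations of the full systems. Their three-dimensional scheme was amended in [4]. That paper leaves open the construction of a fully three-dimensional model with stable skyrmions and the correct continuum limit.

Here one formula defines a lattice model in both dimensions, and existence and stability on the infinite lattice are proved. The model inherits every lower bound on the continuum energy in terms of the charge, including the Faddeev–Bogomolnyi bound with its exact constant. To our knowledge, these are the first existence and stability theorems for Skyrme solitons of arbitrary charge on an infinite lattice.

Several ideas come from earlier work. The barrier follows [5], and interpolation was used to retain a continuum bound in [9]. The reduction of existence to a binding inequality is due to Esteban [10], who treated unit charge in the continuum; see also [11]. Choosing an isorotation to make distant solitons attract is discussed in [12], and the passage from compactness to stability follows [13]. The main difficulty is to show that the force between two unknown minimizers cannot vanish. For this we adapt the division argument behind the discrete Rellich theorem [14], and prove a unique continuation property of the nonlinear lattice equations.

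Section 2 treats the baby Skyrme model. The lattice version is built in section 2.1, and its skyrmions are obtained in section 2.2. Section 3 deals with 3+1 dimensions, including massless pions, and section 4 lists what remains open.

## 2 The Baby Skyrme Model

The field is a map $\phi=(p,\sigma):\mathbb R^d\to S^d\subset\mathbb R^d\times\mathbb R$ which tends to $n=(0,1)$ at infinity. Its charge $B$ is its degree. The baby model has $d=2$, but **all of this section is written for $d=2$ and $d=3$**. The energy is

$$E[\phi]=\int\Big(\sum_i|\partial_i\phi|^2+\kappa\sum_{i<j}|\partial_i\phi\wedge\partial_j\phi|^2+V(\phi)\Big)dx,\qquad V=m_1^2|\phi-n|^2+m_2^2|p|^2, \tag{1}$$

with $\kappa>0$. The cases $m_2=0$ and $m_1=0$ are the old and new baby Skyrme models, the latter being the one in [3]. The pion mass is $m=(m_1^2+m_2^2)^{1/2}$, and $m=0$ is allowed only when $d=3$. Let $M(B)$ be the infimum of (1) over locally Lipschitz fields of charge $B$. For $d=2$ the Bogomolnyi bound is $M(B)\ge8\pi|B|$.

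### 2.1 Discrete Baby Skyrmions

The site $x\in\mathbb Z^d$ has position $hx$. Cut each cell into $d!$ simplices in the standard (Kuhn) way. The vertices $x_0,\dots,x_d$ of a simplex $T$ form a path whose steps are the unit vectors $e_1,\dots,e_d$ in some order. For $\phi:\mathbb Z^d\to S^d$ put $D_i=D_i\phi=\phi(x_i)-\phi(x_{i-1})$ and

$$s_T=\sum_i|D_i|^2,\qquad q_T=\sum_{i<j}|D_i\wedge D_j|^2,\qquad w_T=1-\frac d4\,s_T .$$

Write $\langle\cdot\rangle_T$ for the mean over the vertices of $T$. The lattice model has Lagrangian $E_{\rm kin}-E_h$, where

$$E_h=h^{d-2}\sum_T\mathcal E_T,\qquad \mathcal E_T=\frac1{d!}\left[\frac{s_T+h^2\langle V\rangle_T}{w_T}+\frac{\kappa}{h^2}\,\frac{q_T}{w_T^2}\right], \tag{2}$$

$$E_{\rm kin}=h^d\sum_x\Big(|\dot\phi(x)|^2+\frac{\kappa}{2h^2}\sum_{|y-x|=1}\big|\dot\phi(x)\wedge(\phi(y)-\phi(x))\big|^2\Big).$$

Define the symmetric bilinear form $Q_T$ by $d!\,Q_T(f,f)=\sum_i|D_if|^2+m^2h^2\langle|f|^2\rangle_T$. Abbreviate $Q_T(f)=Q_T(f,f)$ and set $Q=\sum_TQ_T$. Each link lies on $d!$ paths, so

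$$\|f\|^2:=Q(f,f)=\sum_{\text{links }xy}|f(y)-f(x)|^2+m^2h^2\sum_x|f(x)|^2 .$$

Let $H=\ell^2$ if $m>0$, and $H=\{f\in\ell^6:\|f\|<\infty\}$ if $m=0$. In both cases $H$ is a Hilbert space in which finitely supported functions are dense, and $\|f\|_{\ell^\infty}\le\|f\|_{\ell^6}\le C\|f\|$. For $m=0$ this is the discrete Sobolev inequality. The configuration space is

$$X=\{\phi:\ \phi-n\in H,\ \ w_T>0\text{ for all }T\}.$$

If the $w_T$ are bounded away from zero, then $\mathcal E_T\le CQ_T(\phi-n)$. Hence $E_h$ is finite on $X$, and continuous by dominated convergence.

**The charge.** On $T$ the affine interpolant of $\phi$ is $A=\phi(x_0)+\sum y_iD_i$, where $1\ge y_1\ge\dots\ge y_d\ge0$ are coordinates in the cell. Let $U$ be uniform on $[0,1]$ and let $\chi_i$ be the indicator of $U\le y_i$. Then $A$ is the mean of the random unit vector $\phi(x_0)+\sum\chi_iD_i$. By Cauchy–Schwarz,

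$$1-|A|^2=\mathbb E\Big|\sum(\chi_i-y_i)D_i\Big|^2\le s_T\sum y_i(1-y_i).$$

If $r$ is the distance from $y$ to the centre of the cell, this reads

$$|A|^2\ge w_T+s_Tr^2 . \tag{3}$$

So $\Phi=A/|A|$ is a Lipschitz field tending to $n$, and we define $B[\phi]=\deg\Phi$. Let $M_h(B)$ be the infimum of $E_h$ at charge $B$. Every charge occurs, as one sees by sampling a slowly varying smooth field.

Call the finite set $\{x:\sigma(x)<0\}$ the *core* of $\phi$. Compute the degree by pulling back a normalized $d$-form supported in $\sigma<0$. Only simplices touching the core contribute, each through a continuous function of its vertex values. As the degree is an integer, we obtain the following rule.

**(A)** Suppose that $\phi^j(\cdot+a_l^j)\to\phi_l\in X$ pointwise for $l=1,\dots,J$, where $\phi^j\in X$ and the centres $a^j_l$ move apart. If the cores stay within a bounded distance of the centres, then $B[\phi^j]=\sum_lB[\phi_l]$ for large $j$.

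**Theorem 1.**

*(i) For all $B$ and $h$ one has $M_h(B)\ge M(B)$, and $M_h(B)\to M(B)$ as $h\to0$.*

*(ii) Any initial field in $X$, with tangent velocity in $\ell^2$, generates a unique solution for all time. Its energy and charge are conserved.*

*Proof.* (i) On $T$ the partial derivatives of $\Phi$ are the projections of the vectors $D_i/(h|A|)$ orthogonal to $\Phi$. By (3),

$$\sum_i|\partial_i\Phi|^2\le\frac{s_T}{h^2w_T},\qquad\sum_{i<j}|\partial_i\Phi\wedge\partial_j\Phi|^2\le\frac{q_T}{h^4w_T^2}. \tag{4}$$

The identity $|A-n|^2=(1-|A|)^2+|A||\Phi-n|^2$ gives $V(\Phi)\le V(A)/w_T$. As written in (1), $V$ is convex on $\mathbb R^{d+1}$, so the average of $V(A)$ over $T$ is at most $\langle V\rangle_T$. Since $T$ has volume $h^d/d!$, we get $E[\Phi]\le E_h[\phi]$.

For the limit, take a continuum field of finite energy and replace its angle $g$ from $n$ by $\max\{0,\pi(g-\epsilon)/(\pi-\epsilon)\}$. The charge is unchanged, and the energy grows by a factor at most $(1-\epsilon/\pi)^{-4}$. The new field is Lipschitz and equals $n$ outside a compact set. Mollifying and projecting to $S^d$ makes it smooth, with an arbitrarily small change of energy. For small $h$ its lattice samples have the same charge and satisfy $w_T=1-O(h^2)$. Thus (2) converges to (1) as a Riemann sum.

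(ii) We first show that, for fixed $h$,

$$\text{a bound on }E_h\text{ bounds }\ \sup_Tw_T^{-1},\ \text{ the size of the core, and }\ \|\phi-n\|. \tag{5}$$

The first bound follows from $1/w_T=1+ds_T/(4w_T)$. For $m=0$ the others follow from $\|\phi-n\|^2\le\sum\mathcal E_T$ and the Sobolev inequality. For $m>0$, a link leaving the core has either $|\phi(x)-\phi(y)|\ge1/2$ or an endpoint with $V\ge3m^2/4$. The number of such links is therefore bounded, and the isoperimetric inequality bounds the core. Off the core, $|\phi-n|^2\le2|p|^2\le2V/m^2$. This proves (5).

The kinetic energy is a sum of uniformly positive quadratic forms in the individual $\dot\phi(x)$. The equations of motion therefore give $\ddot\phi(x)$ as a smooth function of $(\phi,\dot\phi)$ at the sites $|y-x|_\infty\le1$. While $\|\dot\phi\|_{\ell^2}$ and the quantities in (5) are bounded, this right-hand side is bounded in $\ell^2$ and Lipschitz under $\ell^2$ changes of $(\phi,\dot\phi)$.

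Picard iteration gives a unique solution with $\phi(t)-\phi(0)\in\ell^2$, for a time depending only on these bounds. The conserved energy $E_{\rm kin}+E_h$ controls them all, so the solution is global. Its charge is locally constant in time by (A). ∎

From now on $h$ is fixed. Replacing $\kappa$ by $\kappa/h^2$ and $m_i$ by $hm_i$, we set $h=1$ in the proofs.

### 2.2 Existence and Stability

Let $\mathcal M_B$ be the set of minimizers of charge $B$. We call $B\neq0$ a *stable charge* if the following hold.

1. $\mathcal M_B$ is not empty. Every minimizing sequence has a subsequence which, after lattice translations, converges in norm to a minimizer.
2. For each $\epsilon>0$ there is $\delta>0$ such that every solution of charge $B$ and total energy at most $M_h(B)+\delta$ satisfies $\operatorname{dist}(\phi(t),\mathcal M_B)+\|\dot\phi(t)\|_{\ell^2}<\epsilon$ for all $t$.
3. All eigenvalues of the linearization about a minimizer are purely imaginary.

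Property 2 covers all small perturbations of a minimizer, symmetric or not.

**Theorem 2.** *If $m>0$, every $B\ne0$ is a stable charge for every $h>0$, and the minimizers approach $n$ exponentially.*

The proof takes four lemmas. The first two also hold for $m=0$.

**Lemma 1.** *$M_h$ is subadditive. A charge $B\ne0$ is stable unless*

$$B=\sum_{l=1}^JB_l,\qquad M_h(B)=\sum_{l=1}^JM_h(B_l),\qquad B_l\neq0, \tag{6}$$

*with $J\ge2$ and with every $M_h(B_l)$ attained.*

*Proof.* Given $\phi\in X$, choose finitely supported $f^j\to\phi-n$ in $H$. The fields $(n+f^j)/|n+f^j|$ converge uniformly to $\phi$ and satisfy $\mathcal E_T\le CQ_T(f^j)$. Their energies and charges therefore converge to those of $\phi$. Placing two such fields far apart proves subadditivity.

Let $\phi^j$ be a minimizing sequence. By (5) its cores, which are not empty, have bounded size. Along a subsequence they form $J$ clusters of bounded diameter which move apart. Along a further subsequence, the fields centred at these clusters converge weakly and pointwise to nonconstant $\phi_l\in X$, of charges $B_l$.

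Rule (A) gives $B=\sum B_l$. Fatou's lemma and subadditivity give

$$\sum E_h[\phi_l]\le M_h(B)\le\sum M_h(B_l).$$

So each $\phi_l$ is a minimizer, and $B_l\ne0$ because $M_h(0)=0$. This is (6).

Suppose that $J=1$ for every such sequence. The centred terms $\mathcal E_T(\phi^j)\ge0$ converge one by one and their sums converge to the sum of the limits, so they converge in $\ell^1$. Outside a fixed finite set, $Q_T(\phi^j-n)\le2\mathcal E_T(\phi^j)$. Hence $\phi^j\to\phi_1$ in norm, which is property 1.

If property 2 failed, conservation of energy and charge would give a minimizing sequence $\phi^j(t_j)$, with $E_{\rm kin}\to0$, staying away from $\mathcal M_B$. This contradicts property 1. Finally, an eigenmode satisfies $\lambda^2\mathcal G\xi+\mathcal H\xi=0$, with kinetic form $\mathcal G>0$ and Hessian $\mathcal H\ge0$. Thus $\lambda^2\le0$. ∎

By subadditivity, any two parts in (6) satisfy

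$$M_h(B_k+B_l)=M_h(B_k)+M_h(B_l). \tag{7}$$

We must exclude (7). Let $\Pi_\phi f=f-(f\cdot\phi)\phi$. A static solution, in particular a minimizer, satisfies

$$\sum_T\mathcal E_T'(\phi)\,\Pi_\phi f=0 \tag{8}$$

for finitely supported $f$, and hence by density for all $f\in H$. Near the vacuum, $\mathcal E_T=Q_T(p)+O(|p|^4)$ as a smooth function of the vertex values of $p$. So, with $\Delta$ the lattice Laplacian, the source $\rho=(-\Delta+m^2)p$ obeys

$$|\rho(x)|\le C\max_{|y-x|_\infty\le1}|p(y)|^3\qquad\text{for large }|x|. \tag{9}$$

**Lemma 2.** *A static solution in $X$ which equals $n$ on a half-space $x_1-x_2>N$ is identically $n$.*

*Proof.* By induction it is enough to show that $\phi=n$ on the layer $x_1-x_2=N$. Let $y$ lie in this layer, and put $x=y+e_1$ and $y'=y+e_1+e_2$. Since $\phi(x)=n$ and $s_T<2$, we have $\sigma(y)>0$ and $|\phi(y)-n|\le\sqrt2|p(y)|$.

Only the links from $x$ to $y$ and $y'$ can carry nonzero differences at $x$. Differentiating (2) gives $\partial\mathcal E_T/\partial D_i=(2/d!)(I+O(\mathcal E_T))D_i$, and $V$ is stationary at $n$. The equation at $x$ therefore implies

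$$|p(y)+p(y')|\le\epsilon_y\big(|p(y)|+|p(y')|\big),\qquad\epsilon_y=C\sum_{T\ni x}\mathcal E_T .$$

If $\epsilon_y\le1/2$, each of $|p(y)|$ and $|p(y')|$ is at most $1+4\epsilon_y$ times the other. Now $\sum\epsilon_y<\infty$ and $p\to0$ at infinity. So $p$ vanishes on every half-line of the layer, in direction $\pm(e_1+e_2)$, that avoids the finitely many sites with $\epsilon_y>1/2$. Hence $p$ has finite support in the layer.

Suppose this support is not empty. Choose $y$ in it with $y_1$ largest and, if $d=3$, with $y_3$ smallest among those. A path through the link $yx$ has its other vertices among

$$y-e_2,\quad y-e_3,\quad y-e_2-e_3,\quad x+e_2,\quad x+e_3,\quad x+e_2+e_3,$$

omitting those with $e_3$ when $d=2$. At all these sites $\phi=n$. Thus all differences on such a path are parallel, and $q_T$ vanishes together with its derivative. The equation at $x$ reduces to $c\,p(y)=0$ with $c>0$, a contradiction. ∎

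Now let $m>0$, and define

$$P(\eta)=m^2-2\sum_i(\cosh\eta_i-1),\qquad K=\{\eta\in\mathbb R^d:P(\eta)\ge0\},$$

$$|x|_K=\max_{\eta\in K}\eta\cdot x,\qquad \hat f(\eta)=\sum_xf(x)e^{\eta\cdot x}.$$

The set $K$ is a symmetric convex body, so $|\cdot|_K$ is a norm. Its boundary is a connected real-analytic hypersurface.

**Lemma 3.** *A static solution in $X$ satisfies $|\phi(x)-n|\le C_\theta e^{-\theta|x|_K}$ for every $0<\theta<1$. If it is nonconstant, $\hat\rho$ does not vanish identically on $\partial K$.*

*Proof.* The Neumann series shows that the Green function $G$ of $-\Delta+m^2$ is nonnegative, with $\hat G=1/P$ inside $K$. Hence $G(x)\le C_\theta e^{-\theta|x|_K}$ for all $\theta<1$. Put

$$W_R=\sup_x e^{\theta\min(|x|_K,R)}|p(x)|.$$

From $p=G*\rho$, (9) and $p\to0$ we get $W_R\le C_\epsilon+C\epsilon W_R$ for any $\epsilon>0$, with constants independent of $R$. This proves the decay. By (9), $\hat\rho$ is then analytic near $K$.

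Suppose that $\hat\rho=0$ on $\partial K$. Regard the transforms as Laurent series in $z_i=e^{\eta_i}$. The series $\hat f$ converges on $\Omega_\beta=\{e^{-\beta}<|z_i|<e^\beta\text{ for all }i\}$ exactly when $f=O(e^{-b|x|_1})$ for all $b<\beta$. Define $\alpha>0$ by $2d(\cosh\alpha-1)=m^2$. The cube $[-\alpha,\alpha]^d$ has its corners on $\partial K$, so $\hat p$ converges on $\Omega_\alpha$.

Assume that $\hat p$ converges on $\Omega_\beta$ for some $\beta\ge\alpha$. By (9), $\hat\rho$ converges on $\Omega_{3\beta}$. Splitting it into even and odd parts under each $z_i\mapsto1/z_i$ gives

$$\hat\rho=\sum_{I\subset\{1,\dots,d\}}F_I(\zeta)\prod_{i\in I}(z_i-z_i^{-1}),\qquad\zeta_i=z_i+z_i^{-1}.$$

Each $F_I$ is holomorphic on the image of $\Omega_{3\beta}$. This image is a product of filled ellipses, and so is convex. In these variables $P=m^2+2d-\sum\zeta_i$ is affine.

Since $\partial K$ is invariant under sign changes, each $F_I$ vanishes at the real points of the hyperplane $P=0$ near $\zeta_i=2\cosh\alpha$. The complex hyperplane meets the domain in a convex set, so $F_I$ vanishes on all of that set. Hence $F_I/P$ is holomorphic, and $\hat p=\hat\rho/P$ extends to $\Omega_{3\beta}$, where its Laurent series must converge. By induction, $p$ decays faster than every exponential.

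Let $a_N=\sup\{|p(x)|:x_1\ge N\}$. Solving $\rho=(-\Delta+m^2)p$ for $p(x-e_1)$ and using (9) gives $a_N\le Ca_{N+1}+Ca_N^3$. So $a_N\le2Ca_{N+1}$ for large $N$, and the rapid decay forces $a_N=0$. The other coordinate directions are alike. Thus $\phi-n$ has finite support, and $\phi\equiv n$ by Lemma 2. ∎

**Lemma 4.** *Let $m>0$, and let $\phi,\phi'$ be minimizers of nonzero charges $B,B'$. Then $M_h(B+B')<M_h(B)+M_h(B')$.*

*Proof.* For $a\in\mathbb Z^d$ and $O\in SO(d)$ put

$$\phi_a=(p_a,\sigma_a)=\big(Op'(\cdot-a),\sigma'(\cdot-a)\big),\qquad\psi=\frac{\phi+\phi_a-n}{|\phi+\phi_a-n|}.$$

For large $a$, one of the two fields is close to $n$ on each simplex. So $\psi\in X$, and it has charge $B+B'$ by (A).

Take $\theta=9/10$. To each $T$ assign $u=e^{-\theta|x_0|_K}$ and $v=e^{-\theta|x_0-a|_K}$. Let $\mathcal A$ be the set of simplices with $v\le u$, and let $\mathcal B$ be the rest. Put $\xi=\Pi_\phi(p_a,0)$.

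On $\mathcal A$ the field $p_a$ is small, and

$$\mathcal E_T(\psi)-\mathcal E_T(\phi)-\mathcal E_T(\phi_a)-\mathcal E_T'(\phi)\xi$$

is a smooth function of the vertex values of $\phi$ and $p_a$. It vanishes to second order at $p_a=0$, and it vanishes identically when $\phi=n$ on $T$. By Lemma 3 it is $O(uv^2)$. Also, by (8),

$$\sum_{\mathcal A}\mathcal E_T'(\phi)\xi=-\sum_{\mathcal B}\mathcal E_T'(\phi)\xi=-\sum_{\mathcal B}\big(2Q_T(p,p_a)+O(u^3v)\big).$$

The same argument applies with the two fields, and the two sets, exchanged. Every error term is bounded by $C(uv)^{3/2}\le Ce^{-4\theta|a|_K/3}u^{1/6}$, and $u^{1/6}$ is summable. Hence, uniformly in $O$,

$$E_h[\psi]-E_h[\phi]-E_h[\phi']=-2c_O(a)+O\big(e^{-6|a|_K/5}\big),\qquad c_O(a)=Q(p,p_a). \tag{10}$$

If the lemma fails, then $c_O(a)\le Ce^{-6|a|_K/5}$ for all $O$ and $a$. Now $c_O$ is linear in $O$, and $-O$ is a sum of rotations. Indeed, $-I$ is a rotation for $d=2$, and for $d=3$ it is the sum of the three half-turns about the axes. So $|c_O(a)|\le3Ce^{-6|a|_K/5}$, and $\hat c_O$ is bounded on $K$.

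On the other hand, $c_O(a)=\sum_x\rho(x)\cdot Op'(x-a)$. Inside $K$ this gives

$$\hat c_O(\eta)=\frac{\hat\rho(\eta)\cdot O\hat\rho'(-\eta)}{P(\eta)},$$

where $\rho'$ is the source of $\phi'$. The numerator must therefore vanish on $\partial K$ for every $O$. Choosing $O$ to align the two real vectors gives $|\hat\rho(\eta)|^2|\hat\rho'(-\eta)|^2=0$ at each point of $\partial K$. By analyticity one factor vanishes identically, contrary to Lemma 3. ∎

Lemma 4 excludes (7). Theorem 2 now follows from Lemmas 1 and 3.

## 3 The Skyrme Model in 3+1 Dimensions

Write the $SU(2)$ field as $\sigma+i\,p\cdot\boldsymbol\tau$, where $\boldsymbol\tau$ denotes the Pauli matrices. Its energy is (1) with $d=3$. Up to normalization, the $SU(2)$ model of [3, 4] has $\kappa=1$ and $m=0$, while $m_1$ gives the usual pion mass term.

If $\lambda_i$ are the singular values of the derivative, then $\lambda_1^2+\kappa\lambda_2^2\lambda_3^2\ge2\sqrt\kappa\,\lambda_1\lambda_2\lambda_3$. Summing cyclically and integrating gives the Faddeev–Bogomolnyi bound $M(B)\ge12\pi^2\sqrt\kappa\,|B|$.

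### 3.1 Discrete Skyrmions

Theorems 1 and 2 were proved for $d=3$ as well, so we have the following.

**Theorem 3.** *On the cubic lattice of any spacing $h$, the dynamics is global and conserves baryon number, and*

$$M_h(B)\ge M(B)\ge12\pi^2\sqrt\kappa\,|B|,\qquad\lim_{h\to0}M_h(B)=M(B).$$

*If $m>0$, every $B\ne0$ is a stable charge.*

For the rest of the section let $m=0$, again in units with $h=1$. We need energy bounds that remain useful on coarse lattices, where $\kappa$ is small in these units.

**A lower bound.** By (3) and the inequality $(w+sr^2)^3\ge\frac{27}4w^2sr^2$, the Jacobian of $\Phi$ on $T$ satisfies

$$|\mathcal J|\le\frac{(s_T/3)^{3/2}}{(w_T+s_Tr^2)^{3/2}}\le\frac{2}{27\,r}\,\frac{s_T}{w_T}.$$

The integral of $1/r$ over the cell is at most its integral over the concentric ball of unit volume, which is $2\pi(3/4\pi)^{2/3}<2.42$. Each simplex carries one sixth of it. Hence

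$$\sum_T\frac{s_T}{6w_T}\ge5.5\int|\mathcal J|\ge5.5\cdot2\pi^2|B|.$$

For $\kappa\le4$, apply this to the fraction $1-\kappa/4$ of the first term of (2). Combine the remaining fraction with the Skyrme term, using (4) and the Faddeev–Bogomolnyi argument. The two contributions add up to $2\pi^2|B|\,[5.5(1-\kappa/4)+3\kappa]$. Thus

$$M_h(B)\ge2\pi^2c\,|B|,\qquad c=\begin{cases}5.5+1.6\kappa,&\kappa\le4,\\ 6\sqrt\kappa,&\kappa>4.\end{cases} \tag{11}$$

**An upper bound.** Let $r_0=2\pi/3$. Take the hedgehog $\phi_0=(\hat x\sin g,\cos g)$ with $g=\pi-r$ for $r=|x|\le r_0$ and $g=(\pi/3)(r_0/r)^2$ beyond. Its Lipschitz constant is 1. Using $\sin g\le g$ in the tail,

$$\int|\nabla\phi_0|^2=4\pi\int_0^\infty(r^2g_r^2+2\sin^2g)\,dr\le4\pi\Big(\frac56r_0^3+r_0+\frac{\sqrt3}4\Big)<13\pi^2 .$$

For $0<L\le3/8$ and $b\in[0,1]^3$, set $\phi(x)=\phi_0(L(x+b))$ on the lattice. Then $s_T\le3L^2$, so

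$$q_T\le s_T^2/3\le L^2s_T,\qquad w_T\ge w:=1-\tfrac94L^2>\tfrac23.$$

The affine interpolant is within $\sqrt3L<1$ of the sampled field, so the charge is $\pm1$. By Jensen's inequality along each link, the mean of $\|\phi-n\|^2$ over $b$ is at most $13\pi^2/L$. A target reflection shows that $M_h(-B)=M_h(B)$. Therefore

$$M_h(1)\le13\pi^2\Big(\frac1{Lw}+\frac{\kappa L}{w^2}\Big).$$

The choices $L=3/8$, $L=3/(4\sqrt\kappa)$ and $L=1/\sqrt\kappa$ give, respectively,

$$\frac{M_h(1)}{2\pi^2}\le\begin{cases}26+5.5\kappa,&\kappa\le4,\\ 24\sqrt\kappa,&\kappa\ge4,\\ 17\sqrt\kappa,&\kappa\ge16,\end{cases}$$

where the last line uses $w\ge55/64$. Comparison with (11) yields

$$M_h(1)<5\cdot2\pi^2c\quad\text{for all }\kappa,\qquad M_h(1)<3\cdot2\pi^2c\quad\text{for }\kappa\ge16. \tag{12}$$

### 3.2 Massless Solutions

**Theorem 4.** *Let $d=3$ and $m=0$. For every $h>0$ there are infinitely many stable charges, and $\pm1$ are among them. In the original units, $\pm2$ are stable charges whenever $h\le\sqrt\kappa/4$.*

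Lemma 3 is not available without a mass. We show instead that a skyrmion binds to its mirror image.

**Lemma 5.** *If $B\ne0$ and $M_h(B)$ is attained, then $M_h(2B)<2M_h(B)$.*

*Proof.* Let $\phi$ be a minimizer and let $N\to\infty$. The reflection $R(x)=(x_2+N,\,x_1-N,\,x_3)$ in the plane $x_1-x_2=N$ preserves the triangulation. Each simplex lies on the near side $x_1-x_2\le N$ or on the far side $x_1-x_2\ge N$. Denote the corresponding sums by $\sum_-$ and $\sum_+$.

Put $\tau=\sum_+Q_T(p)$. Then $\tau\to0$, and $\tau>0$ for large $N$ by Lemma 2. Let $S$ reverse the component of $p$ that contributes least to $\tau$, so that

$$\sum\nolimits_+Q_T(p,Sp)\ge\tau/3 .$$

Define $f=(Sp,0)$ on the far side, and extend it by $f\circ R=f$. Then $\|f\|^2=2\tau$, and so $|f|\le C\sqrt\tau$.

At any fixed site, (9) gives $\Delta f=O(\tau^{3/2})$. Every pointwise limit of $f/\sqrt\tau$ is thus harmonic and in $\ell^6$, hence zero. Let $|f|$ now denote the maximum on $T$, and $D\phi$ the list of differences on $T$. Dominated convergence gives

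$$\sum_T|f|^2|D\phi|^2=o(\tau). \tag{13}$$

Set $\psi=(\phi+f)/|\phi+f|$ on the near side. On the plane, $\phi+f=(p+Sp,\sigma)$ is fixed by $S$. So $\psi$ extends to the far side by $\psi\circ R=S\psi$, and it lies in $X$ for large $N$. Both reflections reverse orientation, so $\psi$ has charge $2B$ by (A). Its energy is $2\sum_-\mathcal E_T(\psi)$.

Put $\xi=\Pi_\phi f$, and write $\psi=\phi+\xi+\chi$ on the near side. Since $\Pi_\phi$ is a contraction and $\chi$ is of second order in $f$,

$$|D\xi|\le|Df|+C|f||D\phi|,\qquad|D\chi|\le C\big(|f||Df|+|f|^2|D\phi|\big).$$

For $m=0$, $\mathcal E_T$ is a smooth function of the differences alone, equal to $\frac16|D\phi|^2+O(|D\phi|^4)$. Taylor's formula gives

$$\mathcal E_T(\psi)\le\mathcal E_T(\phi)+\mathcal E_T'(\phi)\xi+C|D\phi||D\chi|+\tfrac16|D\xi+D\chi|^2\big(1+C|D\phi|^2+C\tau\big).$$

Sum this over the near side, using (13), Cauchy–Schwarz, $|D\xi+D\chi|\le C|f|$ and $\frac16\sum_-|Df|^2=\tau$. The result is

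$$\sum\nolimits_-\mathcal E_T(\psi)\le\sum\nolimits_-\mathcal E_T(\phi)+\sum\nolimits_-\mathcal E'_T(\phi)\xi+\tau+o(\tau). \tag{14}$$

On the far side $|p|\le C\sqrt\tau$, so both $D\sigma$ and $D\xi-Df$ are $O(\sqrt\tau\,|Dp|)$. Therefore

$$\sum\nolimits_+\mathcal E_T(\phi)=\tau+o(\tau),\qquad\sum\nolimits_+\mathcal E_T'(\phi)\xi=2\sum\nolimits_+Q_T(p,Sp)+o(\tau)\ge\tfrac23\tau+o(\tau).$$

By (8), the near and far sums of $\mathcal E'_T(\phi)\xi$ cancel. So (14) becomes

$$\tfrac12E_h[\psi]\le E_h[\phi]-\tfrac23\tau+o(\tau),$$

which is less than $M_h(B)$ for large $N$. ∎

*Proof of Theorem 4.* Given $B\ne0$, choose a decomposition (6) with $J\ge1$ as large as possible. This can be done because of (11). No part can be split further, so each is a stable charge by Lemma 1. The parts are distinct by (7) and Lemma 5. Thus every nonzero integer is a sum of distinct stable charges, and there must be infinitely many of them.

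Suppose that $B=1$ has a splitting (6) with $J\ge2$. No part is $\pm1$, since the other parts have positive energy. The negative parts then total at most $-2$, so $\sum|B_l|\ge5$. This contradicts (11) and (12).

Suppose that $\kappa\ge16$ in lattice units and that $B=2$ has such a splitting. No part is $\pm2$. Lemma 5 gives $M_h(2)<2M_h(1)$. But each part costs at least $M_h(1)$: this is clear for $\pm1$, and it follows from (11) and (12) for $|B_l|\ge3$. This is again a contradiction.

Lemma 1 and the symmetry $B\mapsto-B$ complete the proof. ∎

## 4 Conclusions

The energy (2) gives full two- and three-dimensional discretizations of the kind sought in [3, 4], together with the three-dimensional lattice Bogomolnyi bound proposed in [6]. No motion of finite energy changes the charge. With a pion mass, stable skyrmions exist in every nontrivial sector, however coarse the lattice.

Three questions remain open. For massless pions we obtain infinitely many charges but have not reached all of them, because Lemma 5 binds only equal charges. Stability is proved for the set of minimizers, whose shapes and uniqueness are not determined. Finally, as $h\to0$ the energies converge and the interpolated skyrmions form a minimizing sequence for (1), but we have not proved convergence of the fields themselves.
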